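\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cB}{{\mathscr B}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cQ}{{\mathscr Q}}
\newcommand{\cS}{{\mathscr S}}
\newcommand{\cV}{{\mathscr V}}
\newcommand{\cW}{{\mathscr W}}
\newcommand{\cZ}{{\mathscr Z}}
\newcommand{\gM}{{\mathfrak M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
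\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Rigid stable bundles on arbitrary varieties of type $K3^{[n]}$]{Rigid stable vector bundles on arbitrary polarized hyperk\"ahler varieties of type $K3^{[n]}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O'Grady proved that the general member of certain families of polarized hyperk\"ahler varieties of type $K3^{[n]}$ carries exactly one slope stable vector bundle of rank $r^n$ with prescribed first two Chern classes. We prove uniqueness on every polarized variety, and we find the exact numerical conditions for generic existence, on every component of the moduli space. Under these conditions, if $r$ is coprime to $n+3$ then the bundle exists on \emph{every} polarized variety. For all other pairs $(n,r)$ this statement is false. The varieties without such a bundle form a finite union of Heegner divisors, which we bound in general and determine exactly when $\gcd\{r,n+3\}=2$.
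\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
By results of Mukai~\cite{Muk} and Kuleshov~\cite{Kul}, a polarized $K3$ surface carries at most one slope stable vector bundle with a given Mukai vector of positive rank and square $-2$, and it carries one if the polarization is generic. O'Grady found an analogue for hyperk\"ahler (HK) varieties of type $K3^{[n]}$, first for $n=2$ in~\cite{OG1} and then for all $n$ in~\cite[Theorem~1.1]{OG2}; see also the survey~\cite{OG3}. Under a list of arithmetic hypotheses, he proves existence and uniqueness of a stable bundle of rank $r^n$ on the varieties parametrized by an unspecified dense open subset of one component of the moduli space. Markman~\cite[Theorem~1.4]{Ma4} showed that these bundles deform to twisted bundles on every manifold of type $K3^{[n]}$, stable on some open subcone of the K\"ahler cone.

These results do not say what happens on a given polarized variety. We address this question. The answer is governed by the greatest common divisor of $r$ and $n+3$.

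\subsection{The main results}
Let $X$ be a HK manifold of type $K3^{[n]}$, with Beauville--Bogomolov--Fujiki form $q$. We use $q$ to view $H_2(X;\ZZ)$ as a lattice in $H^2(X;\QQ)$. Markman defined an even unimodular lattice $\Lambda(X)\supset H^2(X;\ZZ)$ of signature $(4,20)$, in which the orthogonal complement of $H^2(X;\ZZ)$ is generated by a class $w$ of type $(1,1)$ and square $2n-2$, see~\cite[Corollary~9.5]{Ma2}. We denote its form by $q$ as well. Let $\cK^d_e(2n)$ be the moduli space of pairs $(X,h)$, where $h$ is a primitive ample class of square $e$ and divisibility $d$. We set
\[
\Delta_r(X):=\frac{r^{2n-2}(r^2-1)}{12}\,c_2(X).
\]
The discriminant of a vector bundle $\cE$ is $\Delta(\cE):=c_2(End\,\cE)$.

\begin{thm}\label{thm:main}
Let $n,r\ge 2$ and $\kappa:=\gcd\{r,n+3\}$. Let $\cK$ be any irreducible component of $\cK^d_e(2n)$, and let $a\in\QQ$ be such that $ad$ is an integer coprime to $r$. For every $[(X,h)]\in\cK$ there is, up to isomorphism, at most one $h$ slope stable vector bundle $\cE$ on $X$ with
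\begin{equation}\label{eq:chern}
\rk(\cE)=r^n,\qquad c_1(\cE)=a\,r^{n-1}h,\qquad \Delta(\cE)=\Delta_r(X).
\end{equation}
If there is one, then $H^p(X,End^0\cE)=0$ for all $p$, and
\begin{equation}\label{eq:cond}
a\in\frac{r-1}{2}+\ZZ,\qquad 4a^2e+2(n-1)(r-1)^2+8\equiv 0\pmod{8r}.
\end{equation}
Conversely, assume~\eqref{eq:cond}, and let $\cZ\subset\cK$ be the set of points at which there is no such bundle.
\begin{enumerate}
\item[(a)] If $\kappa=1$ then $\cZ$ is empty.
\item[(b)] In general $\cZ$ is a finite union of irreducible Heegner divisors. Each of them is the locus where a class $\xi\in H_2(X;\ZZ)\cap h^{\bot}$ with $0<-q(\xi)<(n+7)\kappa^2/2$ is of type $(1,1)$.
\item[(c)] If $\kappa=2$, then $[(X,h)]\in\cZ$ if and only if there is a $(1,1)$ class $\wt\xi\in\Lambda(X)$ orthogonal to $h$ such that
\begin{equation}\label{eq:six}
q(\wt\xi)=-6,\quad |q(\wt\xi,w)|\le n-1,\quad \frac{\wt\gamma+\wt\xi}{2}\in\Lambda(X),\quad
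q\Bigl(\frac{\wt\gamma+\wt\xi}{2}\Bigr)\equiv -2 \pmod r,
\end{equation}
where $\wt\gamma:=ah-\frac{r-1}{2}w$, for one of the two choices of the generator $w$.
\end{enumerate}
\end{thm}

The hypothesis in Item~(a) is optimal for every $n$ and $r$.

\begin{thm}\label{thm:sharp}
Let $n,r\ge2$ be such that $\gcd\{r,n+3\}>1$. Let $i\in\{1,2\}$ have the parity of $r$, and let $d=i$, $a=1/i$. Then there are infinitely many $e$ satisfying~\eqref{eq:cond} for which $\cZ\subset\cK^i_e(2n)$ is a non empty divisor.
\end{thm}

\subsection{Comments}

\subsubsection{Comparison with O'Grady's theorem}
In the notation of~\cite[Theorem~1.1]{OG2} we have $r=r_0$, $a=g/i$ and $d=il$. The hypotheses of that theorem imply that $ad$ is coprime to $r$ and that~\eqref{eq:cond} holds. Theorem~\ref{thm:main} shows that the remaining conditions on $g$ and $l$, the second congruence, and the choice of a good component can all be dropped. Our standing assumption on $ad$ is the case $m=1$ of~\cite[Proposition~1.2]{OG2}. The examples of Theorem~\ref{thm:sharp} have $g=l=1$, so they lie in the range of O'Grady's theorem. Thus, for given $n$ and $r_0$, \emph{the word ``general'' in that theorem can be replaced by ``every'' if and only if $r_0$ is coprime to $n+3$.}

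\subsubsection{Special cases}
For fourfolds, Item~(a) applies whenever $5\nmid r$. For example, every polarized fourfold of type $K3^{[2]}$ with $d=2$ and $e\equiv 6\pmod{16}$ carries exactly one stable bundle of rank $4$ with $c_1=h$ and $\Delta=c_2(X)$. For $r=2$, Items~(a) and~(c) give the complete answer in all dimensions.

\subsubsection{Projective bundles}
We deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:kahler}, which deals with projective bundles and arbitrary K\"ahler classes on arbitrary manifolds of type $K3^{[n]}$. It includes the uniqueness statement for projective bundles anticipated in~\cite[Subsection~1.3.3]{OG2}.

\subsubsection{What is left open}
For $\kappa\ge3$ we do not decide exactly which of the finitely many divisors allowed by Item~(b) lie in $\cZ$.

\subsection{Basic ideas}
We move stable projective bundles along chains of twistor lines. This method is due to Verbitsky~\cite{Ve1}; it was developed for twisted sheaves by Markman~\cite{Ma3,Ma4}, and applied to moduli of projective bundles by O'Grady~\cite{OG4}. Here we use chains along which the lattice of $(1,1)$ classes orthogonal to the K\"ahler class is constant, but possibly non zero. In this way each question can be moved to a convenient Hilbert scheme $S^{[n]}$.

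For uniqueness we take $S$ without curves, and we apply Mukai's argument to the restrictions of the bundle to blow ups of $S$ contained in $S^{[n]}$. Uniqueness reduces the existence problem to the case of a single wall $\xi^{\bot}$. We then place the wall next to the Hilbert--Chow face of the nef cone of a projective $S^{[n]}$, where stability can be tested on $S^n$, as in~\cite{Sta,KRZ}. If $\kappa\le 2$ this is always possible, thanks to the description of the Mori cone in~\cite{BM,BHT}. Non existence comes from the following phenomenon: a wall on $S$ at which a spherical bundle breaks into two stable spherical bundles gives $n$ walls on $S^{[n]}$, and the stable bundle changes across each of them.

\subsection{Outline of the paper}
Section~\ref{sec:twistor} contains the twistor argument and the lattice theory. Section~\ref{sec:unique} proves uniqueness and the necessity of the numerical conditions. Section~\ref{sec:hilb} studies stability on Hilbert schemes of projective $K3$ surfaces. The main results are proved in Section~\ref{sec:proofs}.

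\section{Projective bundles and twistor lines}\label{sec:twistor}

\subsection{Summary of results}\label{subsec:notation}
Throughout the paper $n,r\ge2$, and
\[
m:=n-1,\qquad R:=r^n.
\]
Stable means slope stable. We fix a manifold $X_0$ of type $K3^{[n]}$, and we let $L:=H^2(X_0;\ZZ)$ and $\Lambda:=\Lambda(X_0)$. Orthogonal projection identifies $\Lambda/\ZZ w$ with $L^{\vee}=H_2(X_0;\ZZ)$, and $L^{\vee}/L$ is cyclic of order $2m$. Let $\gM$ be the connected component of the moduli space of marked HK manifolds which contains $X_0$. For $X\in\gM$ we identify $H^2(X;\ZZ)$ with $L$. If $\omega$ is a K\"ahler class on $X$, we let
\[
N(X,\omega):=\{\xi\in L^{\vee}\cap H^{1,1}(X)\mid q(\xi,\omega)=0\}.
\]
The form $q$ is negative definite on $N(X,\omega)$.

A holomorphic $\PP^{R-1}$-bundle $P$ on $X$ is the projectivization of a twisted vector bundle $\cE$. We let $\Delta(P):=\Delta(\cE):=c_2(End\,\cE)$. Since $H^3(X;\ZZ)=0$ by~\cite{Ma1}, $P$ is also the projectivization of a topological vector bundle $V$, unique up to a line bundle. We let
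\[
\mu(P):=c_1(V)/R\in L_{\QQ}/L.
\]
The Brauer class of $P$ is the image of $\mu(P)$ in $H^2(X,\cO_X^{*})$. This has two consequences.
\begin{itemize}
\item If $\mu(P)=\mu(P')$, then $P=\PP(\cE)$ and $P'=\PP(\cE')$ with $\cE,\cE'$ twisted by the same cocycle. Moreover $c_1(Hom(\cE,\cE'))\in R^2\NS(X)$, so we may assume that this class vanishes.
\item If $\mu(P)$ is represented by a class $\mu$ of type $(1,1)$, then $P=\PP(\cE)$ for a unique untwisted vector bundle $\cE$ with $c_1(\cE)=R\mu$.
\end{itemize}
For a subsheaf $\cG\subset\cE$ with $0<\rk\cG<\rk\cE$ we let
\[
\lambda(\cG):=\frac{c_1(Hom(\cE,\cG))}{\rk\cE\cdot\rk\cG}\in\NS(X)_{\QQ}.
\]
By Fujiki's formula, $\cE$ (or $P$) is $\omega$ stable if and only if $q(\lambda(\cG),\omega)<0$ for all such $\cG$. It suffices to test saturated subsheaves.

\begin{dfn}
Let $\mu\in L_{\QQ}$ have \emph{denominator} $r$, by which we mean that its order in $L_{\QQ}/L^{\vee}$ is $r$. We let $M_{\mu}(X,\omega)$ be the set of isomorphism classes of $\omega$ stable $\PP^{R-1}$-bundles $P$ with $\mu(P)\equiv\mu \pmod L$ and $\Delta(P)=\Delta_r(X)$. We let
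\[
\gamma:=r\mu\in L^{\vee},\qquad \wt\gamma:=\gamma-\frac{r-1}{2}\,w.
\]
The class $\mu$ is \emph{admissible} if $\wt\gamma\in\Lambda$ and $q(\wt\gamma)\equiv-2\pmod{2r}$.
\end{dfn}

Admissibility depends only on $\mu$ modulo $L$, and not on the sign of $w$. The main result of this section is the following.

\begin{prp}\label{prp:transport}
Let $X,X'\in\gM$ have K\"ahler classes $\omega,\omega'$ with $N(X,\omega)=N(X',\omega')$. There is a bijection $M_{\mu}(X,\omega)\to M_{\mu}(X',\omega')$ which preserves the numbers $h^p(End^0\cE)$.
\end{prp}

\begin{dfn}
A primitive $\xi\in L^{\vee}$ is a \emph{wall class} if $N(X,\omega)=\ZZ\xi$ for some $(X,\omega)$. It is \emph{obstructing} for $\mu$ if $M_{\mu}(X,\omega)$ is empty for one such pair, and hence for all of them.
\end{dfn}

Every primitive $\xi\in N(X,\omega)$ is a wall class, as one sees by perturbing $\omega$ inside $\xi^{\bot}$.

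\subsection{Variation of the K\"ahler class}
The next lemma is standard.

\begin{lmm}\label{lmm:open}
Let $\cE$ be a twisted vector bundle on $X$, and let $\Sigma$ be any set of classes of the form $\lambda(\cG)$. Let $\Omega$ be the set of K\"ahler classes $\omega$ such that $q(\lambda,\omega)<0$ for all $\lambda\in\Sigma$.
\begin{enumerate}
\item[(a)] $\Omega$ is open. In particular stability is an open condition on the K\"ahler class.
\item[(b)] Let $h_0$ be a nef integral class with $q(\lambda,h_0)<0$ for all $\lambda\in\Sigma$, and let $\omega_1$ be a K\"ahler class. Then $h_0+\epsilon\omega_1\in\Omega$ for $0<\epsilon\ll1$.
\end{enumerate}
\end{lmm}

\begin{proof}
We may assume that $\Sigma$ is not empty. It is contained in a lattice. Let $\phi(x):=\sup_{\lambda\in\Sigma}q(\lambda,x)$. Degrees of subsheaves of $End\,\cE$ are bounded above~\cite[Lemma~V.7.16]{Kob}. Hence the convex function $\phi$ is finite, and therefore continuous, on the K\"ahler cone. Let $\omega\in\Omega$. Since $\phi$ is bounded near $\omega$, the classes $\lambda\in\Sigma$ with $q(\lambda,\omega)\ge-1$ form a bounded set, which must be finite. Thus $\phi(\omega)<0$, and (a) follows. In~(b) we have $\phi(h_0)<0$ because the numbers $q(\lambda,h_0)$ have bounded denominators, and $\phi(h_0+\epsilon\omega_1)\le\phi(h_0)+\epsilon\phi(\omega_1)$.
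\end{proof}

\begin{lmm}\label{lmm:mori}
Suppose that $\wt\xi\in\Lambda$ projects to a non zero class $\xi\in N(X,\omega)$, and that $|q(\wt\xi,w)|\le m$. Then $q(\wt\xi)\le-4$.
\end{lmm}

\begin{proof}
Choose a rational class $h\in\xi^{\bot}$ close to $\omega$. On a suitable small deformation of $X$ both $\xi$ and $h$ are of type $(1,1)$, and $h$ is ample. By~\cite[Theorem~1]{BHT}, if $x\in\Lambda$ is a $(1,1)$ class with $q(x)\ge-2$ and $|q(x,w)|\le m$ which is positive on some ample class, then the projection of $x$ lies in the Mori cone. There are ample classes near $h$ which are positive on $\xi$. So if $q(\wt\xi)\ge-2$ then $\xi$ lies in the Mori cone, contradicting $q(\xi,h)=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:transport}}
Let $W\subset L_{\RR}$ be the positive $3$-plane spanned by $\omega$ and by the real and imaginary parts of the symplectic form of $X$. Then $N:=N(X,\omega)=W^{\bot}\cap L^{\vee}$. The fibers $(X_t,\omega_t)$ of the twistor family of $(X,\omega)$ have as periods the oriented $2$-planes in $W$. There are bijections
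\begin{equation}\label{eq:verb}
M_{\mu}(X,\omega)\overset{\sim}{\longrightarrow}M_{\mu}(X_t,\omega_t)
\end{equation}
preserving $h^p(End^0\cE)$. We recall why. By the Kobayashi--Hitchin correspondence (see~\cite{Per} for twisted bundles), stable projective bundles correspond to gauge classes of irreducible Hermite--Einstein $\mathrm{PU}(R)$-connections. The class $\Delta_r(X)$ is invariant under the $\mathrm{SU}(2)$ of the HK metric. By Verbitsky's theorem~\cite[Theorem~2.5]{Ve1} the curvature is then $\mathrm{SU}(2)$-invariant, so the same connection is integrable and Hermite--Einstein on every $X_t$; see also~\cite[Section~6]{Ma3}. The dimensions of the cohomology groups are independent of $t$ by~\cite[Corollary~8.1]{Ve1}.

Call a vector or a subspace of $N^{\bot}\subset L_{\RR}$ \emph{generic} if its orthogonal complement meets $L^{\vee}$ in $N$. Generic vectors are dense in every generic subspace. We claim that any two generic positive $3$-planes are joined by a finite chain of such $3$-planes, in which consecutive members share a generic $2$-plane. If both are close enough to a given positive $3$-plane of $N^{\bot}$, choose nearby bases consisting of generic vectors, and exchange the vectors one at a time. The claim follows, because the space of positive $3$-planes in $N^{\bot}$ is connected and the generic ones are dense.

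Choose such a chain $W=W_0,\ldots,W_k=W'$, where $W'$ is the $3$-plane of $(X',\omega')$. Let $X_t$ be a twistor fiber whose period is a generic $2$-plane in $W_0\cap W_1$. Then $\NS(X_t)_{\QQ}=N_{\QQ}$ is orthogonal to $\omega_t$, so $X_t$ contains no curves. Hence its K\"ahler cone equals its positive cone~\cite{Huy1,Bou}, and $W_1$ is the $3$-plane of a K\"ahler class $\omega_t'$ on $X_t$. Both $\omega_t$ and $\omega_t'$ are orthogonal to $\NS(X_t)$. For either class, stability therefore means that there are no subsheaves of intermediate rank. Thus $M_{\mu}(X_t,\omega_t)=M_{\mu}(X_t,\omega_t')$.

Iterating, and using~\eqref{eq:verb}, we reach a twistor family in $\gM$ with $3$-plane $W'$. Its fiber over a generic period has K\"ahler cone equal to the positive cone. By the Torelli theorem it is the only point of $\gM$ with that period, see~\cite{Ve2} and~\cite[Theorem~2.2]{Ma2}. So it is also a twistor fiber of $(X',\omega')$, and one more application of~\eqref{eq:verb} finishes the proof.\qed

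\subsection{Hilbert schemes in $\gM$}\label{subsec:splitting}
Let $w$ be either generator of $L^{\bot}$, and let $f\in\Lambda$ be isotropic with $q(f,w)=1$. Then
\[
L=K\oplus\ZZ\delta,\qquad K:=\la f,w\ra^{\bot},\quad \delta:=2mf-w.
\]
Here $K$ is a $K3$ lattice, $q(\delta)=-2m$, and $f$ projects to $\delta/2m\in L^{\vee}$. We call this a \emph{Hilbert splitting}.

An isometry between second cohomology groups is a parallel transport operator if and only if it preserves the orientation and extends to Markman's lattices~\cite[Theorem~9.8]{Ma2}. Hence, given a $K3$ surface $S$ and an isometry $\eta\colon H^2(S;\ZZ)\to K$, one of $\pm\eta$ extends to a marking which puts $S^{[n]}$ in $\gM$, and for which $2\delta$ is the class of the divisor $D$ of non reduced subschemes. By surjectivity of the period map, we may prescribe $\NS(S)$ to be zero, or any primitive sublattice of $K$ of signature $(1,0)$ or $(1,1)$. Given a class of positive square in this sublattice which is orthogonal to none of its $(-2)$-classes, we may also arrange that it is ample up to sign.

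\begin{lmm}\label{lmm:isotropic}
Let $T\subset\Lambda$ be a primitive sublattice of rank at most $3$ containing $w$. Then $T^{\bot}$ contains a hyperbolic plane. Every homomorphism $\varphi\colon T\to\ZZ$ with $\varphi(w)=1$ equals $q(f,\cdot)$ for an isotropic $f\in\Lambda\setminus T$ such that $T+\ZZ f$ is primitive.
\end{lmm}

\begin{proof}
Let $U$ be the hyperbolic plane. Since $\Lambda$ contains $U^{\oplus 4}$, the primitive embedding of $T$ is unique up to isometries of $\Lambda$, and $T$ embeds primitively in $U^{\oplus3}$, see~\cite[Theorem~I.2.9]{BHPV}. So there are isotropic $f_1,f_2\in T^{\bot}$ with $q(f_1,f_2)=1$. The lattice $\la f_1,f_2\ra^{\bot}$ is unimodular, hence it contains a class $f_0$ inducing $\varphi$. Take $f:=f_0+f_1-\frac12q(f_0)f_2$.
\end{proof}

For a primitive $\xi\in L^{\vee}$ we let
\[
\nu(\mu,\xi):=\text{the largest divisor $\nu$ of $r$ such that }\gamma\in\ZZ\xi+\nu L^{\vee}.
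\]
If $\gamma\equiv k\xi\pmod{\nu L^{\vee}}$ then $k$ is coprime to $\nu$, because $\mu$ has denominator $r$.

\begin{lmm}\label{lmm:normal}
Let $\mu$ have denominator $r$. Each of the following can be achieved by changing $\mu$ modulo $L$ and choosing a Hilbert splitting.
\begin{enumerate}
\item[(a)] $\mu=c/r-\theta\delta$, where $c\in K$ is primitive and $|\theta-\frac12|\le\frac1{2r}$. If $\mu$ is admissible, we may take $\theta=\frac{r-1}{2r}$ and $q(c)>0$.
\item[(b)] Suppose that $\mu$ is admissible, that $\wt\xi\in\Lambda$ projects to a primitive $\xi\in L^{\vee}$, and that $\wt\gamma\equiv k\wt\xi\pmod{\nu\Lambda}$, where $\nu=\nu(\mu,\xi)$. Let $\beta:=q(\wt\xi,w)$. Then
\[
\wt\gamma=c-m(r-1)f,\qquad \wt\xi=y+\beta f,\qquad c=\nu u+ky,\qquad q(c)>0,
\]
where $\{u,y\}$ is a basis of a primitive sublattice of $K$. In particular $\gamma=c-\frac{r-1}{2}\delta$ and $\xi=y+\frac{\beta}{2m}\delta$.
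\end{enumerate}
\end{lmm}

\begin{proof}
We use the following remark. Let $Q$ be a free abelian group of rank at least $3$, let $Q'\subset Q$ have finite cyclic quotient, and let $x\in Q$ be divisible by no prime factor of $t$. Then $x+tQ'$ contains a primitive vector. Indeed, in a suitable basis $Q'$ contains all basis vectors except possibly the last, and $x=(x_1,0,\ldots,0,x_2)$. Add $(0,t,0,\ldots,0)$.

(a): By the remark we may assume that $\gamma$ is primitive in $L^{\vee}$. Let $x\in\Lambda$ be a lift of $\gamma$, and apply Lemma~\ref{lmm:isotropic} to $T=\la w,x\ra$. We get $\gamma=c-r\theta\delta$. The class $c$ is primitive, because it is the image of $x$ in $K\cong\Lambda/\la f,w\ra$. Moreover
\[
r\theta=q(f,\gamma)=\varphi(x)-q(x,w)/2m.
\]
Since $\varphi(x)$ is an arbitrary integer, we can achieve $|r\theta-r/2|\le1/2$. If $\mu$ is admissible, take $x=\wt\gamma$ and $\varphi(x)=0$. Then $r\theta=(r-1)/2$ and $q(c)=q(\wt\gamma)$. To make this square positive, first add to $\mu$ the class $f_1+jf_2$ with $j\gg0$, where $f_1,f_2$ is the standard basis of a hyperbolic plane in $T^{\bot}$. The new $T$ is still primitive.

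(b): Let $x:=(\wt\gamma-k\wt\xi)/\nu$. By maximality of $\nu$, the image of $x$ in $L^{\vee}/\ZZ\xi$ is divisible by no prime factor of $r/\nu$. Changing $\mu$ modulo $L$ changes $x$ by an arbitrary element of $(r/\nu)L$. By the remark we may assume that $T=\la w,\wt\xi,x\ra$ is primitive of rank $3$, and, as above, that $q(\wt\gamma)>0$. Apply Lemma~\ref{lmm:isotropic} with $\varphi(\wt\xi)=\varphi(x)=0$. Then $x$ and $\wt\xi$ lie in $f^{\bot}=K\oplus\ZZ f$, and we let $u$ and $y$ be their components in $K$.
\end{proof}

\section{The Hilbert scheme of a $K3$ surface without curves}\label{sec:unique}

\subsection{Summary of results}
In this section $S$ is a $K3$ surface with $\NS(S)=0$, and $X=S^{[n]}$ is its Douady space. We fix a primitive class $c\in H^2(S;\ZZ)$, and we let $\alpha\in H^2(S,\cO_S^{*})$ be the image of $c/r$. The map $H^2(S;\QQ/\ZZ)\to H^2(S,\cO_S^{*})$ is injective, so $\alpha$ has order $r$.

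\begin{prp}\label{prp:nocurves}
Let $\mu=c/r-\theta\delta$ with $|\theta-\frac12|\le\frac1{2r}$. Up to isomorphism there is at most one $\PP^{R-1}$-bundle $P$ on $S^{[n]}$ with $\mu(P)\equiv\mu$ and $\Delta(P)=\Delta_r(S^{[n]})$. If there is one, then $\theta=\frac{r\pm1}{2r}$ and $q(c)\equiv-2\pmod{2r}$.
\end{prp}

\begin{crl}\label{crl:unique}
Let $\mu\in L_{\QQ}$ have denominator $r$. For every $X'\in\gM$ and every K\"ahler class $\omega'$, the set $M_{\mu}(X',\omega')$ has at most one element. It is empty unless $\mu$ is admissible.
\end{crl}

\begin{proof}
By Lemma~\ref{lmm:open}, any two elements remain stable under a small perturbation of $\omega'$. So we may assume that $N(X',\omega')=0$. Choose a Hilbert splitting as in Lemma~\ref{lmm:normal}(a). Every K\"ahler class $\omega$ on $S^{[n]}$ has $N(S^{[n]},\omega)=0$, since $\NS(S^{[n]})=\ZZ\delta$ and $2\delta$ is effective. Now apply Propositions~\ref{prp:transport} and~\ref{prp:nocurves}. If the set is not empty, then $\gamma\equiv c\pm\frac{r-1}{2}\delta\pmod{rL}$ and $q(c)\equiv-2\pmod{2r}$. Hence $\mu$ is admissible.
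\end{proof}

\subsection{Two lemmas on surfaces}
The first lemma is a variant of Mukai's argument~\cite{Muk}.

\begin{lmm}\label{lmm:mukai}
Let $\cG$ be an $\alpha$-twisted vector bundle of rank $t>0$ on $S$. Then $\Delta(\cG)\ge2t^2(1-r^{-2})$. If equality holds, then $q(c)\equiv-2\pmod{2r}$, and $\cG$ is a direct sum of copies of a simple $\alpha$-twisted vector bundle $\cF$ of rank $r$, which does not depend on $\cG$.
\end{lmm}

\begin{proof}
Filter $\cG$ with torsion free quotients $\cG_1,\ldots,\cG_k$ which have no subsheaves of intermediate rank. Each $\cG_i^{\vee\vee}$ is an $\alpha$-twisted vector bundle, so its rank is a multiple of $r$. Thus $k\le t/r$. A non zero map $\cG_i\to\cG_j$ is generically an isomorphism. Since $S$ has no curves, it induces an isomorphism of double duals. Hence $\dim\Hom(\cG_i,\cG_j)\le1$, and $\chi(\cG_i,\cG_j)\le2$ by Serre duality. Therefore
\[
2t^2-\Delta(\cG)=\chi(\cG,\cG)\le2k^2\le2t^2/r^2 .
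\]
Suppose that equality holds. Then $\rk\cG_i=r$, $\Hom(\cG_i,\cG_j)\ne0$ and $\Ext^1(\cG_i,\cG_j)=0$ for all $i,j$. So $\cG\cong\cF^{\oplus k}$, where $\cF$ is simple of rank $r$ and $\Delta(\cF)=2r^2-2$. Topologically $\PP(\cF)=\PP(V)$ with $c_1(V)=c$. Thus $2r^2-2=2rc_2(V)-(r-1)q(c)$, which gives the congruence. If $\cF'$ is another such bundle, then $c_1(Hom(\cF,\cF'))=0$ because $\NS(S)=0$. Hence $\cF\oplus\cF'$ also attains equality, and $\cF\cong\cF'$.
\end{proof}

Let $\sigma\colon\Gamma\to S$ be the blow up of $m$ distinct points, with exceptional curves $C_1,\ldots,C_m$. Let $\cV$ be a $\sigma^{*}\alpha$-twisted vector bundle of rank $R$ on $\Gamma$. The twist is trivial near $C_i$, so $\cV_{|C_i}$ is a vector bundle, defined up to a line bundle. We call it \emph{balanced} if the degrees of its line bundle summands differ by at most $1$. Let $\psi\colon\ZZ/R\to\ZZ$ be given by $\psi(k)=k(R-k)$ for $0\le k\le R$. This function is even and subadditive.

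\begin{lmm}\label{lmm:blowup}
Let $\cG:=(\sigma_{*}\cV)^{\vee\vee}$. Then
\[
\Delta(\cV)\ge\Delta(\cG)+\sum_{i=1}^m\psi(\deg\cV_{|C_i}).
\]
If equality holds, then each $\cV_{|C_i}$ is balanced.
\end{lmm}

\begin{proof}
The sheaf $\sigma_{*}End\,\cV$ has finite colength in $End\,\cG$, and the first higher direct image of $End\,\cV$ has finite length. Hence $\chi(End\,\cV)\le\chi(End\,\cG)$, that is, $\Delta(\cV)\ge\Delta(\cG)$.

Let $C=C_i$, and let $\cO_C(j)^{\oplus s}$ be the part of lowest degree of $\cV_{|C}$. If $s<R$, let $\cV'$ be the kernel of $\cV\to\cO_C(j)^{\oplus s}$. Since $\ch(\cO_C(j))=C+(j+\frac12)[\mathrm{pt}]$, we have $\deg\cV'_{|C}=\deg\cV_{|C}+s$ and
\[
\Delta(\cV)-\Delta(\cV')=s\bigl(2(\deg\cV_{|C}-Rj)-(R-s)\bigr)\ge\psi(s)>0 .
\]
The first inequality is an equality if and only if $\cV_{|C}$ is balanced. This modification does not change $\cG$. So after finitely many modifications we reach a bundle for which $s=R$ on every $C_i$, and whose degrees on the $C_i$ are therefore multiples of $R$. The lemma follows from the subadditivity of $\psi$.
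\end{proof}

\subsection{Proof of Proposition~\ref{prp:nocurves}}
Let $P=\PP(\cE)$ be as in the statement.

\emph{Step 1: restriction to surfaces.} Let $p=(p_1,\ldots,p_m)$ be distinct points of $S$, and let $\Gamma$ be their blow up. The map $x\mapsto x+p_1+\dots+p_m$ extends to an embedding $\Gamma\hookrightarrow X$. The class $c$ restricts to $\sigma^{*}c$, the class $\delta$ restricts to $\sum C_i$, and
\[
\int_{\Gamma}c_2(X)=24+3m,
\]
by~\cite[Proposition~2.1 and Table~1]{OG2}. So $\cE_{|\Gamma}$ is $\sigma^{*}\alpha$-twisted, and $\deg\cE_{|C_i}\equiv R\theta\pmod R$. Let $\cG_p:=(\sigma_{*}\cE_{|\Gamma})^{\vee\vee}$. We have $\theta(1-\theta)\ge(1-r^{-2})/4$. Hence Lemmas~\ref{lmm:blowup} and~\ref{lmm:mukai} give
\begin{align*}
R^2(1-r^{-2})\Bigl(2+\frac m4\Bigr)=\Delta(\cE_{|\Gamma})&\ge\Delta(\cG_p)+mR^2\theta(1-\theta)\\
&\ge R^2(1-r^{-2})\Bigl(2+\frac m4\Bigr).
\end{align*}
Thus equality holds throughout. We get that $\theta=\frac{r\pm1}{2r}$, that $q(c)\equiv-2\pmod{2r}$, that $\cG_p\cong\cF^{\oplus R/r}$, and that each $\cE_{|C_i}$ is balanced. It remains to prove uniqueness.

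\emph{Step 2: the pull-back to $S^n$.} Let $Y$ be the isospectral Hilbert scheme~\cite{Hai}, with its maps $\rho\colon Y\to X$ and $\tau\colon Y\to S^n$. Let $Y^0\subset S^n$ be the complement of the big diagonal, which is also an open subset of $Y$. Since $\delta$ is the class of a line bundle, the Brauer class of $\rho^{*}\cE$ is $\tau^{*}(\alpha^{\boxtimes n})$. So $\wt\cE:=(\tau_{*}\rho^{*}\cE)^{\vee\vee}$ is a reflexive $\alpha^{\boxtimes n}$-twisted sheaf on $S^n$. Its singular locus has codimension at least $3$. For general $p$, its restriction to $S\times\{p\}$ is therefore locally free. This restriction agrees with $\cG_p$ away from finitely many points, so it is a direct sum of copies of $\cF$. The same holds in each of the $n$ directions.

We claim that every reflexive twisted sheaf $\cG$ on $S^k$ with the latter property is a direct sum of copies of $\cF^{\boxtimes k}$. Let $\pi\colon S^k\to S^{k-1}$ forget the first factor, and let $\cG':=\pi_{*}Hom(\pr_1^{*}\cF,\cG)$, which is reflexive. By generic base change the evaluation map $\cF\boxtimes\cG'\to\cG$ is generically an isomorphism. Since $S^k$ contains no divisors and both sheaves are reflexive, it is an isomorphism. As $\cF$ is simple, $\cG'$ inherits the property, and the claim follows by induction. In particular $\wt\cE\cong\cF^{\boxtimes n}$.

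\emph{Step 3: extension across $D$.} Let $P'=\PP(\cE')$ be a second bundle as in the statement. We may assume that $\cH:=Hom(\cE,\cE')$ is untwisted with $c_1(\cH)=0$. By Step~2 and Hartogs' theorem, $H^0(Y^0,\rho^{*}\cH)$ is one dimensional, and it is spanned by an isomorphism. This section is meromorphic on $Y$, because it is a section of $(\tau_{*}\rho^{*}\cH)^{\vee\vee}$. The symmetric group $\cS_n$ acts on it by the trivial or the sign character. Now $\rho^{*}\cO_X(\delta)$ has an anti-invariant section which vanishes exactly on $Y\setminus Y^0$. Hence our section descends to a meromorphic section of $\cH$ or of $\cH(\delta)$. Multiplying by a power of the equation of $D$, we get an integer $k$ and a holomorphic map
\[
\Phi\colon\cE\longrightarrow\cE'(k\delta)
\]
which is an isomorphism away from $D$ and does not vanish identically on $D$. Its determinant is a section of $\cO_X(Rk\delta)$, so it vanishes to order $Rk/2$ along $D$. In particular $k\ge0$.

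The curves $C_i$ of Step~1 sweep out a dense subset of $D$. Let $C$ be a general one, so that $\Phi_{|C}\ne0$. The bundles $\cE_{|C}$ and $\cE'_{|C}$ are balanced of the same degree. After a common twist both are $\cO_C(1)^{\oplus R\theta}\oplus\cO_C^{\oplus R(1-\theta)}$. Since $\delta\cdot C=-1$, we get $k\le1$. If $k=1$, then the rank of $\Phi_{|C}$ is at most $R\min\{\theta,1-\theta\}<R/2$. But then $\det\Phi$ vanishes to order greater than $R/2$ along $D$, a contradiction. So $k=0$, and $\Phi$ is an isomorphism.\qed

\section{Stability on $S^{[n]}$ for $S$ a projective $K3$ surface}\label{sec:hilb}

\subsection{Summary of results}
In this section $S$ is a $K3$ surface with an ample class $h_S$, and $X=S^{[n]}$. We view $h_S$ also as a nef class on $X$. We use the following facts, see~\cite{Muk,Kul} and~\cite[Chapters~9 and~10]{Huy2}. Every algebraic Mukai vector $v$ of positive rank with $v^2=-2$ is represented by an $h_S$ slope semistable torsion free sheaf. A stable torsion free sheaf has $v^2\ge-2$, and if $v^2=-2$ it is locally free and spherical (simple and rigid).

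For an $\cS_n$-equivariant vector bundle $\cV$ on $S^n$ let
\[
\Psi(\cV):=(\rho_{*}\tau^{*}\cV)^{\cS_n}.
\]
The map $\rho$ is finite and flat~\cite{Hai}. Hence $\Psi$ is exact on vector bundles, and $\Psi(\cV)$ is a vector bundle of the same rank as $\cV$. If $\cF$ is a spherical vector bundle of rank $r$ on $S$, then $\cF[n]^{+}:=\Psi(\cF^{\boxtimes n})$ satisfies
\begin{equation}\label{eq:basic}
\begin{gathered}
\frac{c_1(\cF[n]^{+})}{R}=\frac{c_1(\cF)}{r}-\frac{r-1}{2r}\delta,\qquad \Delta(\cF[n]^{+})=\Delta_r(X),\\
H^p(X,End^0\cF[n]^{+})=0\quad\text{for all $p$},
\end{gathered}
\end{equation}
see~\cite[Proposition~3.2 and Subsection~3.3]{OG2}.

\begin{prp}\label{prp:stable}
Let $\cF$ be an $h_S$ stable vector bundle on $S$. Let $\xi\in\NS(X)_{\QQ}$ be orthogonal to $h_S$, and either zero or not a multiple of $\delta$. Then $\cF[n]^{+}$ is stable for some K\"ahler class $\omega$ with $N(X,\omega)_{\QQ}=\QQ\xi$.
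\end{prp}

\begin{prp}\label{prp:walls}
Let $v_1=(r_1,\ell_1,s_1)$ and $v_2=(r_2,\ell_2,s_2)$ be Mukai vectors with
\[
r_1,r_2>0,\qquad r_1+r_2=r,\qquad v_1^2=v_2^2=-2,\qquad \la v_1,v_2\ra=1 .
\]
Suppose that $\{\ell_1,\ell_2\}$ is a basis of $\NS(S)$, and that $h_S$ is orthogonal to $r_2\ell_1-r_1\ell_2$. Let
\[
\mu:=\frac{\ell_1+\ell_2}{r}-\frac{r-1}{2r}\delta,\qquad \xi_b:=r_2\ell_1-r_1\ell_2+\frac{br-mr_1}{2m}\,\delta .
\]
For every $b\in\{0,\ldots,m\}$ there is a K\"ahler class $\omega$ such that $N(X,\omega)_{\QQ}=\QQ\xi_b$ and $M_{\mu}(X,\omega)$ is empty.
\end{prp}

\subsection{Proof of Proposition~\ref{prp:stable}}
We follow Stapleton~\cite{Sta}. Polarize $S^n$ by $\sum\pr_i^{*}h_S$. Let $\cG\subset\Psi(\cV)$ be a saturated subsheaf of intermediate rank. Its pull-back to $Y^0$ extends uniquely to a saturated subsheaf $\wt\cG\subset\cV$, which is $\cS_n$-invariant. If $c_1(\cG)=\ell+t\delta$ with $\ell\in\NS(S)$, then $c_1(\wt\cG)=\sum\pr_i^{*}\ell$. Hence $q(\lambda(\cG),h_S)$ is a positive multiple of the slope of $\wt\cG$ minus the slope of $\cV$. Note that $\wt\cG$ determines $\cG$.

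\begin{lmm}\label{lmm:near}
Let $\xi$ be as in Proposition~\ref{prp:stable}. There is a K\"ahler class $\omega$ with $N(X,\omega)_{\QQ}=\QQ\xi$ and with the following property: for all $\omega'$ in a neighborhood of $\omega$, and all $\cG$ such that $\wt\cG$ has smaller slope than $\cV$, we have $q(\lambda(\cG),\omega')<0$.
\end{lmm}

\begin{proof}
The classes $h'-\epsilon\delta$, with $h'\in\NS(S)_{\RR}$ close to $h_S$ and $0<\epsilon\ll1$, are ample. By the hypothesis on $\xi$, one of them, say $\omega_1$, is orthogonal to $\xi$. By Lemma~\ref{lmm:open} the required inequalities hold near $h_S+\epsilon'\omega_1$ for small $\epsilon'>0$. Take for $\omega$ a very general nearby class in $\xi^{\bot}$.
\end{proof}

Exterior products of stable vector bundles are stable for product polarizations~\cite[Lemma~4.7]{OG2}. So Proposition~\ref{prp:stable} follows from Lemma~\ref{lmm:near} with $\cV=\cF^{\boxtimes n}$.\qed

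\subsection{Proof of Proposition~\ref{prp:walls}}

\emph{Step 1: bundles on $S$.} Let $\cA_i$ be an $h_S$ semistable sheaf with Mukai vector $v_i$. We claim that $\cA_i$ is stable. Suppose, by symmetry, that $\cA_2$ is not. Since $v_2^2<0$, it has a stable torsion free Jordan--H\"older factor whose Mukai vector $v'$ satisfies $\la v',v_2\ra<0$. The rank $r'$ of this factor satisfies $0<r'<r_2$. Since $v'$, $v_1$, $v_2$ have the same non zero slope, we have
\[
v'=xv_1+yv_2-(0,0,z),\qquad x,y,z\in\ZZ .
\]
Moreover $x\ne0$, because $r_2\nmid r'$. The inequalities $v'^2\ge-2$ and $\la v',v_2\ra<0$ read
\[
x^2-xy+y^2\le1+zr',\qquad 2y-x\ge zr_2+1 .
\]
The first one gives $z\ge0$. Together they give
\[
4+4zr'\ge(2y-x)^2+3x^2\ge(zr_2+1)^2+3\ge4zr_2+3 .
\]
As $r'<r_2$, this forces $z=0$, $x=\pm1$ and $2y-x=1$. So $v'=v_1+v_2$ or $v'=-v_1$, contradicting $0<r'<r_2$.

Thus $\cA_1$ and $\cA_2$ are non isomorphic stable vector bundles of the same slope. There are no non zero maps between them, and hence both $\Ext^1$ groups between them have dimension $\la v_1,v_2\ra=1$. Let
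\[
0\to\cA_1\to\cF\to\cA_2\to0,\qquad 0\to\cA_2\to\cF'\to\cA_1\to0
\]
be the non split extensions. The bundle $\cF$ is simple and $v(\cF)^2=-2$, so $\cF$ is spherical.

\emph{Step 2: a bundle on $X$.} For $I\subset\{1,\ldots,n\}$ let $\cA_I$ be the exterior product which has $\cA_1$ in the positions belonging to $I$, and $\cA_2$ elsewhere. The $\cA_I$ are pairwise non isomorphic stable bundles of the same slope. Let $\cV_k:=\bigoplus_{|I|=k}\cA_I$, with its natural linearization.

Both $\cF^{\boxtimes n}$ and $\cF'^{\boxtimes n}$ have equivariant filtrations with graded pieces $\cV_0,\ldots,\cV_n$, in opposite orders. Let $\cQ$ be the quotient of $\cF^{\boxtimes n}$ with graded pieces $\cV_0,\ldots,\cV_b$. Let $\cQ'$ be the quotient of $\cF'^{\boxtimes n}$ with graded pieces $\cV_b,\ldots,\cV_n$. Each of them contains $\cV_b$ as a subbundle, and we glue them along it:
\[
\cW:=(\cQ\oplus\cQ')/\cV_b,\qquad \cE:=\Psi(\cW).
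\]
The bundle $\cW$ has graded pieces $\cV_0,\ldots,\cV_n$. So $\cE$ has the same Chern character as $\cF[n]^{+}$, and~\eqref{eq:basic} gives $c_1(\cE)=R\mu$ and $\Delta(\cE)=\Delta_r(X)$. For $j\le b\le k$ there is an invariant subbundle $\cW_{j,k}\subset\cW$ with graded pieces $\cV_j,\ldots,\cV_k$.

We claim that these are the only non zero saturated invariant subsheaves of $\cW$ with the same slope as $\cW$. We work in the abelian category of semistable sheaves of that slope, modulo sheaves supported in codimension at least $2$, see~\cite[Section~1.6]{HL}. The composition factors of $\cW$ are the $\cA_I$, each occurring once. Hence a subobject is determined by the set $J$ of those $I$ for which $\cA_I$ occurs in it.

Let $I\in J$ with $|I|<b$, and let $i\notin I$. If we replace the $i$-th factor of $\cA_I$ by $\cF$, we get a subquotient of $\cQ\subset\cW$ which is an extension of $\cA_I$ by $\cA_{I\cup\{i\}}$. This extension does not split: a splitting in our category would extend to all of $S^n$, and restricting it to the $i$-th factor would split $\cF$. Therefore $I\cup\{i\}\in J$. In the same way, using $\cF'$, if $I\in J$, $|I|>b$ and $i\in I$, then $I\setminus\{i\}\in J$. If $J$ is non empty and $\cS_n$-invariant, it follows that $J=\{I\mid j\le|I|\le k\}$ with $j\le b\le k$. This proves the claim.

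\emph{Step 3: first Chern classes.} Let $\cV$ be an equivariant bundle with $c_1(\cV)=\sum\pr_i^{*}\ell(\cV)$. Let $t(\cV)$ be the trace of a transposition on the fiber of $\cV$ at a general point fixed by it. Then
\[
c_1(\Psi(\cV))=\ell(\cV)-\tfrac12\bigl(\rk\cV-t(\cV)\bigr)\delta .
\]
Indeed, $\rho^{*}\delta$ is the class of the exceptional divisor of $\tau$, and at a general point of this divisor the cokernel of $\rho^{*}\Psi(\cV)\to\tau^{*}\cV$ is the $(-1)$-eigenbundle of the corresponding transposition. Let $z$ be a variable, and let $p(z):=r_1z+r_2$. We have
\begin{gather*}
\sum_k\rk(\cV_k)z^k=p(z)^n,\qquad \sum_k\ell(\cV_k)z^k=p(z)^{n-1}(\ell_1z+\ell_2),\\
\sum_kt(\cV_k)z^k=p(z)^{n-2}(r_1z^2+r_2).
\end{gather*}
Let $D_k:=c_1(\Psi(\cV_k))-\rk(\cV_k)\mu$. Substituting, we get
\begin{align*}
\sum_{k=0}^nD_kz^k&=\frac{z-1}{r}\Bigl(p(z)^{m}(r_2\ell_1-r_1\ell_2)+\frac{r_1r_2}{2}(z-1)p(z)^{m-1}\delta\Bigr)\\
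&=(z-1)\sum_{k=0}^mT_kz^k,\qquad\text{where}\quad T_k:=\frac1r\binom mk r_1^kr_2^{m-k}\,\xi_k .
\end{align*}
Set $T_{-1}=T_n=0$. Then $D_k=T_{k-1}-T_k$, and hence
\begin{equation}\label{eq:tails}
\rk(\cW_{j,k})\cdot\lambda(\Psi(\cW_{j,k}))=T_{j-1}-T_k .
\end{equation}

\emph{Step 4: conclusion.} Let $\omega$ be given by Lemma~\ref{lmm:near} for $\cW$ and $\xi_b$. We have $\xi_{k+1}-\xi_k=r\delta/2m$ and $q(\delta,\omega)>0$. So if $\omega'$ is close to $\omega$ and $q(\xi_b,\omega')>0$, then
\[
q(T_k,\omega')<0\quad\text{for $0\le k<b$},\qquad q(T_k,\omega')>0\quad\text{for $b\le k\le m$}.
\]
Since $\cW$ is semistable, Lemma~\ref{lmm:near}, Step~2 and~\eqref{eq:tails} show that $\cE$ is $\omega'$ stable. On the other hand $\cE$ is not $\omega$ stable, because $\lambda(\Psi(\cW_{0,b}))$ is a multiple of $\xi_b$.

Suppose that $P\in M_{\mu}(X,\omega)$. By Lemma~\ref{lmm:open}, $P$ is stable for some $\omega'$ as above. By Corollary~\ref{crl:unique} we get $P\cong\PP(\cE)$, a contradiction.\qed

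\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}}\label{sec:proofs}

\subsection{Contents of the section}
We first prove the following result on projective bundles, and then we specialize it to polarized varieties.

\begin{thm}\label{thm:kahler}
Let $\mu\in L_{\QQ}$ have denominator $r$, let $X\in\gM$, and let $\omega$ be any K\"ahler class on $X$. The set $M_{\mu}(X,\omega)$ has at most one element, and it is empty unless $\mu$ is admissible. If $\mu$ is admissible, then the following hold.
\begin{enumerate}
\item If $\PP(\cE)\in M_{\mu}(X,\omega)$, then $H^p(X,End^0\cE)=0$ for all $p$.
\item $M_{\mu}(X,\omega)$ is empty if and only if $N(X,\omega)$ contains an obstructing wall class.
\item If $\xi$ is an obstructing wall class and $\nu=\nu(\mu,\xi)$, then $\nu>1$ and $-q(\xi)<(n+7)\nu^2/2$.
\item A wall class $\xi$ with $\nu(\mu,\xi)=2$ is obstructing if and only if it has a lift $\wt\xi\in\Lambda$ which satisfies~\eqref{eq:six}, with $\wt\gamma=r\mu-\frac{r-1}{2}w$, for one of the two choices of $w$.
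\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:kahler}}
The first assertion is Corollary~\ref{crl:unique}. Assume that $\mu$ is admissible.

(1): By Lemma~\ref{lmm:normal}(a) we may assume that $\gamma=c-\frac{r-1}{2}\delta$, with $c$ primitive and $q(c)=2rs-2>0$. Take $S^{[n]}\in\gM$ with $\NS(S)=\ZZ c$. A semistable sheaf $\cF$ with Mukai vector $(r,c,s)$ is stable, because $c$ generates $\NS(S)$. Apply Proposition~\ref{prp:stable} with $\xi=0$, then~\eqref{eq:basic} and Proposition~\ref{prp:transport}. We find that, whenever $N(X,\omega)=0$, the set $M_{\mu}(X,\omega)$ has exactly one element, and that this element satisfies~(1). For arbitrary $\omega$, Item~(1) follows by perturbing $\omega$.

(2): Suppose that $P\in M_{\mu}(X,\omega)$ and that $\xi\in N(X,\omega)$ is primitive. Then $P$ is stable for a nearby class $\omega'$ with $N(X,\omega')=\ZZ\xi$. So $\xi$ is not obstructing.

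Conversely, suppose that $N:=N(X,\omega)$ contains no obstructing class. By~\eqref{eq:verb} we may replace $X$ by a very general twistor fiber, so that $\NS(X)_{\QQ}=N_{\QQ}$. For $x\in N_{\RR}$ and small $\epsilon>0$, the class $\omega+\epsilon x$ is K\"ahler and $N(X,\omega+\epsilon x)=N\cap x^{\bot}$. Stability for this class means that $q(\lambda(\cG),x)<0$ for all $\cG$, so it does not depend on $\epsilon$.

Let $N^0\subset N_{\RR}$ be the set of $x$ such that $N\cap x^{\bot}$ has rank at most $1$. It is the complement of at most countably many linear subspaces of codimension $2$, hence it is connected. For $x\in N^0$ the set $M_{\mu}(X,\omega+\epsilon x)$ has exactly one element $P_x$, by our hypothesis and the proof of~(1). By Lemma~\ref{lmm:open} and uniqueness, $P_x$ is a locally constant function of $x$. So it is constant, equal to $\PP(\cE)$ say. Then $\cE$ is stable for both $x$ and $-x$, and therefore it has no subsheaves of intermediate rank. In particular $\cE$ is $\omega$ stable.

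(3): Write $\gamma\equiv k\xi\pmod{\nu L^{\vee}}$. Since $k$ is coprime to $\nu$, there is a lift $\wt\xi$ of $\xi$ with $\wt\gamma\equiv k\wt\xi\pmod{\nu\Lambda}$. Adding a multiple of $\nu w$, we may assume that $\beta:=q(\wt\xi,w)$ satisfies $|\beta|\le m\nu$. Apply Lemma~\ref{lmm:normal}(b). We have $q(y)=q(\wt\xi)$ and
\begin{equation}\label{eq:square}
-q(\xi)=-q(y)+\frac{\beta^2}{2m}\le-q(y)+\frac{m\nu^2}{2}.
\end{equation}
If $q(y)\ge-2$, then $\nu>1$ by Lemma~\ref{lmm:mori}, and the bound follows from~\eqref{eq:square}.

Assume that $q(y)\le-4$. Then $\la u,y\ra$ has signature $(1,1)$. By Subsection~\ref{subsec:splitting} there is $S^{[n]}\in\gM$ with $\NS(S)=\la u,y\ra$ and with an ample class $h_S$ orthogonal to $y$. Write $q(c)=2rs-2$, and let $\cF$ be an $h_S$ semistable sheaf with Mukai vector $v=(r,c,s)$. Since $\xi$ is obstructing, $\cF$ is not stable, by Proposition~\ref{prp:stable} and~\eqref{eq:basic}.

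Let $\cB$ be a Jordan--H\"older factor of $\cF$, with $c_1(\cB)=ju+xy$. Equality of slopes gives $\rk\cB=jr/\nu$. Thus $0<j<\nu$, and in particular $\nu>1$. Moreover
\[
\frac{c_1(\cB)}{\rk\cB}-\frac cr=\frac{\nu x-kj}{rj}\,y,\qquad \nu x-kj\ne0 .
\]
We may choose $\cB$ so that $\la v(\cB),v\ra<0$. Then
\[
0>\frac{2\la v(\cB),v\ra}{r\rk\cB}=\frac{v(\cB)^2}{(\rk\cB)^2}+\frac{v^2}{r^2}-q\Bigl(\frac{c_1(\cB)}{\rk\cB}-\frac cr\Bigr)\ge\frac{-2\nu^2-2j^2-q(y)}{r^2j^2}.
\]
Hence $-q(y)<4\nu^2$, and~\eqref{eq:square} gives $-q(\xi)<(n+7)\nu^2/2$.

(4): Here $r$ is even and $k$ is odd. Suppose that $\xi$ is obstructing, and choose a lift $\wt\xi$ with $|\beta|\le m$. We have $\wt\gamma-\wt\xi\in2\Lambda+\ZZ w$, and changing the sign of $w$ changes $\wt\gamma$ by an odd multiple of $w$. So we may choose $w$ such that $\wt\gamma\equiv\wt\xi\pmod{2\Lambda}$. By Lemma~\ref{lmm:mori} we have $q(y)\le-4$, and the argument in~(3) applies. The sheaf $\cF$ has two Jordan--H\"older factors, both of rank $r/2$. Let $v_1,v_2$ be their Mukai vectors. Their first Chern classes differ by $ty$ with $t$ odd, and
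\begin{equation}\label{eq:parallelogram}
2(v_1^2+v_2^2)=-2+t^2q(y).
\end{equation}
The left hand side is a multiple of $4$, and it is at least $-8$. Hence $t=\pm1$, $q(y)=-6$ and $v_1^2=v_2^2=-2$. So one of the factors has first Chern class $(c+y)/2$, and the square of this class is congruent to $-2$ modulo $r$. As $q((c+y)/2)=q((\wt\gamma+\wt\xi)/2)$, we get~\eqref{eq:six}. Note that~\eqref{eq:six} is not affected by changing $\mu$ modulo $L$.

Conversely, suppose that~\eqref{eq:six} holds. Apply Lemma~\ref{lmm:normal}(b) with $k=1$, and let $S$, $h_S$ and $v$ be as above. The classes $\ell_1:=(c+y)/2$ and $\ell_2:=(c-y)/2$ form a basis of $\NS(S)$. By~\eqref{eq:six} there is a Mukai vector $v_1=(r/2,\ell_1,s_1)$ of square $-2$. Let $v_2:=v-v_1$. The identity~\eqref{eq:parallelogram} holds with $t=1$, so $v_2^2=-2$ and $\la v_1,v_2\ra=1$. The integer $q(\wt\gamma+\wt\xi,w)=\beta-m(r-1)$ is even. Hence $b:=(\beta+m)/2$ belongs to $\{0,\ldots,m\}$. The class $\xi_b$ of Proposition~\ref{prp:walls} equals $(r/2)\xi$, so $\xi$ is obstructing.\qed

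\subsection{Proof of Theorem~\ref{thm:main}}
Choose $X_0$ among the varieties parametrized by $\cK$. All of them have markings in $\gM$ which take the polarization to one fixed class $h\in L$. Let $\mu:=ah/r$, so that $\gamma=ah$. Since $q(\gamma,L)=ad\,\ZZ$, the class $\mu$ has denominator $r$. By Subsection~\ref{subsec:notation}, projectivization identifies the set of isomorphism classes of $h$ stable bundles satisfying~\eqref{eq:chern} with $M_{\mu}(X,h)$.

If $r$ is odd, $\wt\gamma\in\Lambda$ means that $\gamma\in L$. If $r$ is even, it means that $\gamma$ is the element of order $2$ in $L^{\vee}/L$. Since $h$ is primitive, in both cases this is the first condition in~\eqref{eq:cond}. Moreover
\begin{equation}\label{eq:gamma}
q(\wt\gamma)=a^2e+\frac{m(r-1)^2}{2}.
\end{equation}
So $\mu$ is admissible if and only if~\eqref{eq:cond} holds. The first part of Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:kahler}.

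Assume~\eqref{eq:cond}. Let $\xi\in L^{\vee}$ be primitive and orthogonal to $h$, and let $\nu=\nu(\mu,\xi)$. Since $2\gamma\in L\cap\xi^{\bot}$ and $\gamma\in\ZZ\xi+\nu L^{\vee}$, the integer $\nu$ divides $q(\gamma,2\gamma)=2a^2e$. By~\eqref{eq:gamma} and admissibility,
\[
2a^2e\equiv-4-m=-(n+3)\pmod r.
\]
Therefore
\begin{equation}\label{eq:divides}
\nu(\mu,\xi)\ \text{divides}\ \kappa .
\end{equation}

Item~(a) follows from~\eqref{eq:divides} and Items~(2) and~(3) of Theorem~\ref{thm:kahler}.

By the same results, $\cZ$ is the set of points of $\cK$ whose period is orthogonal to an obstructing class $\xi\in h^{\bot}$, and each such class satisfies $0<-q(\xi)<(n+7)\kappa^2/2$. The set of these classes is invariant under the arithmetic group of monodromy operators fixing $h$. Since their squares are bounded, they form finitely many orbits. This proves Item~(b).

Let $\kappa=2$. If $[(X,h)]\in\cZ$, then $N(X,h)$ contains an obstructing class. It has $\nu=2$, and Theorem~\ref{thm:kahler}(4) provides $\wt\xi$. Conversely, let $\wt\xi$ be as in Item~(c), and let $\beta:=q(\wt\xi,w)$. Write the projection of $\wt\xi$ as $j\xi$, with $j>0$ and $\xi\in N(X,h)$ primitive. Choose a lift of $\xi$ whose pairing $\beta_0$ with $w$ satisfies $|\beta_0|\le m$. Since $\beta\equiv j\beta_0\pmod{2m}$ and $|\beta|\le m$, we have $|\beta|\le|j\beta_0|$. Lemma~\ref{lmm:mori} gives
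\[
6+\frac{\beta^2}{2m}=-j^2q(\xi)\ge j^2\Bigl(4+\frac{\beta_0^2}{2m}\Bigr),
\]
and hence $j=1$. Since $\gamma\equiv\xi\pmod{2L^{\vee}}$, we have $\nu(\mu,\xi)=2$ by~\eqref{eq:divides}. So $\xi$ is obstructing by Theorem~\ref{thm:kahler}(4), and $[(X,h)]\in\cZ$.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
Let $p$ be a prime dividing both $r$ and $n+3$. Let $b:=0$ if $p=n+3$, and $b:=(n+3)/p-2$ otherwise. Then $0\le b\le m$, and
\[
r_1:=\frac{(b+2)r}{n+3},\qquad r_2:=r-r_1
\]
are positive integers which satisfy $br-mr_1=2(r_1-r_2)$. Consider the even lattice with basis $\{\ell_1,\ell_2\}$ and
\[
q(\ell_1)=2r_1-2,\qquad q(\ell_2)=2r_2-2,\qquad q(\ell_1,\ell_2)=r+1 .
\]
It has signature $(1,1)$, and it embeds primitively in the $K3$ lattice. The primitive vector $(r_2\ell_1-r_1\ell_2)/\gcd\{r_1,r_2\}$ has square
\[
-2(r_1^2+r_1r_2+r_2^2)/\gcd\{r_1,r_2\}^2\le-6 .
\]
So there is a $K3$ surface $S$ with this N\'eron--Severi lattice, and with an ample class $h_S$ orthogonal to $r_2\ell_1-r_1\ell_2$. The Mukai vectors $(r_1,\ell_1,1)$ and $(r_2,\ell_2,1)$ satisfy the hypotheses of Proposition~\ref{prp:walls}.

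Let $c:=\ell_1+\ell_2$, $\gamma:=c-\frac{r-1}{2}\delta$ and $\mu:=\gamma/r$. Then $q(c)=4r-2$, so $\mu$ is admissible. By Proposition~\ref{prp:walls}, $\xi_b$ is a multiple of an obstructing wall class. The choice of $r_1$ gives
\[
q(\gamma,\xi_b)=(r-1)(r_2-r_1)+\frac{r-1}{2}(br-mr_1)=0 .
\]
Let $t$ be a large positive multiple of $m(r-1)$, and let
\[
h:=i(\gamma+rt\,h_S)=i(c+rt\,h_S)-\frac{i(r-1)}{2}\delta .
\]
This is an ample integral class on $S^{[n]}$, and it is orthogonal to $\xi_b$. Since $c$ is primitive, $c+rt\,h_S$ is divisible by no prime factor of $m(r-1)$. Hence $h$ is primitive of divisibility $i$. With $a=1/i$ we have $ah/r\equiv\mu\pmod L$, so~\eqref{eq:cond} holds for $e:=q(h)$. By Theorem~\ref{thm:kahler}(2) we have $[(S^{[n]},h)]\in\cZ$, and $\cZ$ is a divisor by Theorem~\ref{thm:main}(b). Finally, $e$ tends to infinity with $t$.\qed

\end{document}
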